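\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DI}{\mathrm{DI}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\UC}{\mathrm{UC}}

\begin{document}

\title[Asymptotic invariance of expanding measures]{Asymptotic invariance of expanding measures and Dirichlet's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent We give a short elementary proof of R.~Shi's theorem that Dirichlet's theorem cannot be improved at almost every point of a Federer measure of local maximal dimension. The proof applies to matrices of any size and assumes neither the Federer property nor non-escape of mass. It rests on a telescoping sum and on the absence of invariant measures on Grassmannians.
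\end{abstract}

\maketitle

\section{Introduction}

\subsection{Dirichlet's theorem}
Fix integers $m,n\ge1$ and put $d=m+n$. We write $M_{m,n}$ for the real $m\times n$ matrices, $\|\cdot\|$ for the sup norm, and $B_r(Y)$ for the corresponding balls. For $Y\in M_{m,n}$ consider the system
\begin{equation}\label{dt}
\|\mathbf qY+\mathbf p\|\le \sigma N^{-m},\qquad \|\mathbf q\|\le \sigma N^{n}
\end{equation}
in row vectors $\mathbf p\in\Z^n$ and $\mathbf q\in\Z^m\setminus\{0\}$. Dirichlet's theorem DT$(m,n)$ provides a solution for $\sigma=1$ and every $N\ge1$. For $0<\sigma<1$, let $\DI_\sigma$ be the set of $Y$ for which (\ref{dt}) is solvable for all large integers $N$. One says that DT \emph{can be improved} for $Y$ when $Y$ lies in one of these sets.

Davenport and Schmidt \cite{DS} showed that $\DI_\sigma$ is Lebesgue null. For vectors, Kleinbock and Weiss \cite{KW} obtained the same conclusion for friendly measures and small $\sigma$, and Shah \cite{Sh} obtained it for nondegenerate analytic curves and all $\sigma<1$.

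\subsection{Nonimprovability for measures of maximal dimension}
Let $J=[0,1]^{mn}\subset M_{m,n}$. In the terminology of Shi \cite{Shi}, a probability measure $\mu$ on $J$ has \emph{local maximal dimension} if for some $s_0>0$ and every $\epsilon>0$,
\begin{equation}\label{lmd}
\mu(B_{\delta s}(Y))\ll_\epsilon\delta^{mn-\epsilon}\mu(B_s(Y))
\qquad(Y\in J,\ 0<\delta<1,\ 0<s\le s_0).
\end{equation}

\begin{theorem}[{\cite[Theorems 1.5 and 6.3]{Shi}}]\label{shi}
Let $\mu$ have local maximal dimension. Suppose either that $m=1$ and $\mu$ is Federer, or that the averages $(\ref{averages})$ of $\mu$ on the space of lattices lose no mass. Then for $\mu$ almost every $Y$, DT$(m,n)$ cannot be improved.
\end{theorem}

Shi expected the assumption on loss of mass to be unnecessary. We prove the theorem in the following stronger form.

\begin{theorem}\label{main}
Let $\mu$ be a Borel probability measure on $J$ such that, for every $\epsilon>0$,
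\begin{equation}\label{frost}
\mu(B_r(Y))\ll_\epsilon r^{mn-\epsilon}\qquad(Y\in M_{m,n},\ 0<r\le1).
\end{equation}
Then the averages $(\ref{averages})$ converge to the Haar probability measure, and for $\mu$ almost every $Y$, DT$(m,n)$ cannot be improved.
\end{theorem}

To get (\ref{frost}) from (\ref{lmd}), take $s=s_0$ and note that a ball meeting $J$ lies in a ball of twice the radius centered in $J$. The same proof also gives Shi's equidistribution theorem on general homogeneous spaces \cite[Theorem 5.4]{Shi}; see Corollary \ref{equi}.

The nonimprovability in Theorem \ref{main} is already known, and our contribution is the proof. Escape of mass in high entropy was controlled by Einsiedler and Kadyrov \cite{EK} for $d=3$, and by Kadyrov, Kleinbock, Lindenstrauss and Margulis \cite{KKLM} for all $m,n$. Kleinbock and Mirzadeh \cite{KMi} then showed that $\DI_\sigma$ has Hausdorff dimension less than $mn$, so that it is null for any measure satisfying (\ref{frost}). They combine exponential mixing with integral inequalities for the height functions of Eskin, Margulis and Mozes. The recent large deviation theorem of Kim and Mor \cite{KiM} offers another route, through exponential mixing and quantitative nondivergence.

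We use none of these tools, and we recover the dimension statement of \cite{KMi} in Corollary \ref{drop}. We also dispense with the inputs of \cite{Shi}, namely the classification of measures of maximal entropy \cite{MT} and the nondivergence of friendly measures \cite{KLW}. Beyond basic facts on Lie groups and Haar measure, Theorem \ref{main} needs only Mahler's compactness criterion and Poincar\'e recurrence. We do not recover the explicit rates of \cite{KMi,KiM}, or Shi's intermediate entropy bound for measures of smaller dimension.

\subsection{Method of proof}
As in \cite{Shi}, we place $\mu$ on an unstable leaf in the space of lattices and average its translates by a diagonal matrix $a$ over $k$ steps. Instead of studying a weak$^*$ limit, which forgets any mass that has escaped, we test the averages against all bounded uniformly continuous functions.

For $k$ steps, $\mu$ can be replaced by a density of size $e^{o(k)}$. Averaging a density $\rho$ with a translate of itself lowers $\int\rho\log\rho$, unless the translation hardly moves $\rho$. This integral is $o(k)$, so it can drop appreciably at only $o(k)$ of the $k$ scales. Hence the averages are asymptotically invariant under the unstable group. Reading the $k$ steps backwards gives the same for the stable group, and so for all of $SL_d(\R)$ (Section \ref{sequi}).

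Such invariance by itself prevents escape of mass. The short vectors of a lattice near infinity span a nonzero proper subspace, so escaping mass would produce an invariant measure on a Grassmannian (Section \ref{smass}).

Several ingredients have earlier sources. That maximal entropy forces invariance, by convexity, is the principle of Ledrappier and Young \cite{LY} and of Margulis and Tomanov \cite{MT}; it is applied in both time directions in \cite{Shi}. R\"uhr \cite{Ru} quantifies it with Pinsker's inequality, and a telescoping argument with the Jensen--Shannon divergence gives a quantitative Mautner phenomenon in \cite{GMSY}. Random products of horospherical elements at contracting scales, as in Lemma \ref{key}, are used in \cite{KiM}. Thickening is a device of Margulis, spans of short vectors come from reduction theory, and the obstruction on Grassmannians is that of Furstenberg \cite{Fu}. We are not aware of an earlier use of this combination to exclude escape of mass.

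\section{Preliminaries}

Let $G$ be a connected Lie group with identity $e$, let $\Gamma$ be a lattice in $G$, and let $G$ act on $X=\Gamma\backslash G$ by $g.x=xg^{-1}$. Denote by $m_X$ the invariant probability measure and by $m_G$ the compatible Haar measure on $G$, which is bi-invariant. For a measure $\nu$ and a function $f$ on $X$ we write $\nu(f)=\int f\,\mathrm d\nu$, $(f\circ g)(x)=f(g.x)$ and $(g\nu)(f)=\nu(f\circ g)$. Limits of measures are weak$^*$ limits, tested on $C_c(X)$. The index $k$ of a sequence may run over any infinite set of positive integers.

\subsection{Asymptotic invariance}
Let $\UC(X)$ be the space of bounded functions $f:X\to\R$ with $\|f\circ g-f\|_\infty\to0$ as $g\to e$. Its elements are continuous, it contains $C_c(X)$, and it is stable under $f\mapsto f\circ g$.

\begin{definition}
A sequence of probability measures $\nu_k$ on $X$ is \emph{asymptotically invariant} under $g\in G$ if $\nu_k(f\circ g-f)\to0$ for all $f\in\UC(X)$.
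\end{definition}

Such elements $g$ form a subgroup, because $\UC(X)$ is stable under $G$. This subgroup is closed, because $g\mapsto f\circ g$ is norm continuous. It preserves every limit point of $(\nu_k)$.

\subsection{Entropy of densities}
By a \emph{density} we mean a bounded Borel function $\rho\ge0$ with $m_X(\rho)=1$. We identify it with the measure $\rho\,m_X$, so that $g\rho=\rho\circ g^{-1}$. Put
\[
H(\rho)=\int_X\rho\log\rho\,\mathrm dm_X .
\]
Then $H(g\rho)=H(\rho)$ and $0\le H(\rho)\le\log\|\rho\|_\infty$, the lower bound by Jensen's inequality. We need the following standard form of Pinsker's inequality.

\begin{lemma}\label{pinsker}
For every density $\rho$ and every $g\in G$,
\[
\|g\rho-\rho\|_1^2\le8\Big(H(\rho)-H\Big(\frac{\rho+g\rho}2\Big)\Big).
\]
\end{lemma}

\begin{proof}
Let $r=(\rho+g\rho)/2$, and write $\rho=(1+t)r$ and $g\rho=(1-t)r$ with a function $|t|\le1$. Since $(1+t)\log(1+t)+(1-t)\log(1-t)\ge t^2$, we have
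\[
H(\rho)+H(g\rho)-2H(r)\ge\int t^2r\,\mathrm dm_X\ge\Big(\int|t|\,r\,\mathrm dm_X\Big)^2=\tfrac14\|g\rho-\rho\|_1^2 .\qedhere
\]
\end{proof}

\section{Asymptotic invariance and non-escape of mass}\label{smass}

In this section $G=SL_d(\R)$ and $\Gamma=SL_d(\Z)$. The map $\Gamma g\mapsto\Z^dg$ identifies $X$ with the space of unimodular lattices in $\R^d$. Mahler's criterion says that for each $\epsilon>0$ the lattices having no nonzero vector shorter than $\epsilon$ form a compact set.

\begin{proposition}\label{mass}
If probability measures $\nu_k$ on $X$ are asymptotically invariant under all of $G$, then $\nu_k\to m_X$.
\end{proposition}

\begin{proof}
Passing to a subsequence, we may assume $\nu_k\to\nu$. As $\nu$ is $G$-invariant, it suffices to show $\nu(X)\ge1$.

Let $\Gr=\Gr_0\sqcup\dots\sqcup\Gr_{d-1}$, where $\Gr_i$ is the Grassmannian of $i$-dimensional subspaces of $\R^d$, with the action $g.V=Vg^{-1}$. Every $G$-invariant probability measure on the compact space $\Gr$ is carried by the point $\Gr_0$. Indeed, for $0<i<d$ a diagonal matrix with distinct positive entries has an attracting fixed point in $\Gr_i$. A small punctured neighborhood of that point is null by Poincar\'e recurrence, and finitely many of its translates cover $\Gr_i$.

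For $\Delta\in X$ and $s\in\R$, let $V_s(\Delta)$ be the span of the vectors of $\Delta$ of Euclidean length less than $e^{-s}$. Any $d$ independent vectors of $\Delta$ have determinant at least $1$ in absolute value, so $V_s(\Delta)\in\Gr$ for $s\ge0$. For $T>0$ and $\psi\in C(\Gr)$ define
\[
A_T\psi(\Delta)=\frac1T\int_0^T\psi(V_s(\Delta))\,\mathrm ds .
\]
If $g\in G$ changes Euclidean lengths by factors in $[e^{-c},e^c]$, then
\[
g.V_{s+c}(\Delta)\subset V_s(g.\Delta)\subset g.V_{s-c}(\Delta).
\]
The decreasing family $s\mapsto V_s(\Delta)$ has at most $d$ jumps. Hence $V_s(g.\Delta)=g.V_s(\Delta)$ for all $s$ outside a set of length at most $2cd$, and
\begin{equation}\label{almost}
\|(A_T\psi)\circ g-A_T(\psi\circ g)\|_\infty\le\frac{4cd}{T}\|\psi\|_\infty .
\end{equation}
As $g\to e$ we may take $c\to0$, and $\psi\circ g\to\psi$ uniformly. So $A_T\psi\in\UC(X)$.

For fixed $T$, let $\eta_T$ be a limit point, as $k\to\infty$, of the probability measures $\psi\mapsto\nu_k(A_T\psi)$ on $\Gr$. Asymptotic invariance and (\ref{almost}) give
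\[
|\eta_T(\psi\circ g)-\eta_T(\psi)|\le\frac{4cd}T\|\psi\|_\infty .
\]
Thus any limit point $\eta$ of $\eta_T$ as $T\to\infty$ is $G$-invariant. In particular $\eta(\psi_0)=1$, where $\psi_0\in C(\Gr)$ is the indicator function of $\Gr_0$.

On the other hand, $0\le A_T\psi_0\le1$, and $A_T\psi_0$ vanishes on every lattice with a nonzero vector shorter than $e^{-T}$. By Mahler's criterion $A_T\psi_0\in C_c(X)$, so $\eta_T(\psi_0)=\nu(A_T\psi_0)\le\nu(X)$. Letting $T\to\infty$ gives $1\le\nu(X)$.
\end{proof}

\section{Equidistribution on homogeneous spaces}\label{sequi}

We return to a general $X=\Gamma\backslash G$ and fix $a\in G$ with $\Ad_a$ diagonalizable over $\R$. Its unstable and stable horospherical subgroups are
\[
G^{\pm}=\{g\in G:a^{-l}ga^{l}\to e\text{ as }l\to\pm\infty\}.
\]
The closed subgroup they generate is the \emph{Auslander subgroup} of $a$. Let $h$ be the sum of $\log|\lambda|$ over the eigenvalues $\lambda$ of $\Ad_a$ with $|\lambda|>1$, counted with multiplicity.

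\subsection{Measures of maximal dimension}
For a bounded open neighborhood $\Omega$ of $e$, consider the Bowen sets
\[
D_k(\Omega)=\{g\in G:a^lga^{-l}\in\Omega\text{ for }0\le l\le k\}.
\]
They satisfy
\begin{equation}\label{volume}
m_G(D_k(\Omega))\gg_\Omega e^{-kh}.
\end{equation}
To see this, take a small box centered at $0$ in the Lie algebra, with sides along an eigenbasis of $\Ad_a$. Shrink each side with eigenvalue $|\lambda|>1$ by the factor $|\lambda|^{-k}$. The exponential of the resulting box lies in $D_k(\Omega)$.

\begin{definition}\label{maxdim}
A sequence of probability measures $\mu_k$ on $X$ has \emph{maximal dimension} if their supports lie in one compact set and, for some $\Omega$,
\begin{equation}\label{bowen}
\sup_{x\in\operatorname{supp}\mu_k}\mu_k(D_k(\Omega).x)\le e^{-kh+o(k)}.
\end{equation}
A single measure has maximal dimension if the constant sequence does.
\end{definition}

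\begin{remark}\label{compare}
This includes the measures of local maximal dimension in the unstable horospherical direction of \cite[Definition 5.1]{Shi}. There the Lie algebra splits into stable, central and unstable parts $\mathfrak g_-\oplus\mathfrak g_0\oplus\mathfrak g_+$, and $\mathfrak g_+$ is a single eigenspace with eigenvalue of modulus $e^t$. So $h=t\dim\mathfrak g_+$. Write $B^-_s,B^0_s,B^+_s$ for the open sup norm balls in eigenbases of the three parts, and put
\[
\Omega_\delta=\exp(B_s^-)\exp(B_s^0)\exp(B^+_{\delta s})
\]
for a fixed small $s$. Shi's measures have compact support and satisfy, in particular, $\mu(\Omega_\delta.x)\ll_\kappa\delta^\kappa$ for all $x\in\operatorname{supp}\mu$, $0<\delta<1$ and $\kappa<\dim\mathfrak g_+$. For small $s$ the three coordinates of an element of $\Omega_{e^t}$ are unique. Conjugation by $a$ multiplies the norm of the last by $e^t$ and does not enlarge the other two. Induction on $k$ therefore gives $D_k(\Omega_1)\subset\Omega_{e^{-tk}}$, and (\ref{bowen}) follows.
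\end{remark}

\subsection{Equidistribution of the averages}

\begin{theorem}\label{invariance}
If $(\mu_k)$ has maximal dimension, then the averages
\[
\nu_k=\frac1k\sum_{l=0}^{k-1}a^l\mu_k
\]
are asymptotically invariant under the Auslander subgroup of $a$.
\end{theorem}

\begin{proof}
Let $u\in G^+\cup G^-$, $f\in\UC(X)$ and $F=f\circ u-f$. It suffices to show $\nu_k(F)\to0$. Fix $\epsilon>0$, and let $K$ be a compact set containing all the supports.

\smallskip\noindent
\textbf{Step one}: Thickening. Choose an open neighborhood $W$ of $e$ so small that $W^{-1}W\subset\Omega$, that $g\mapsto g.x$ is injective on $W$ for each $x\in K$, and that $\|F\circ g-F\|_\infty\le\epsilon$ for $g\in W$. With $D=D_k(W)$, put
\[
\rho_k=\frac1{m_G(D)}\int_Dg\mu_k\,\mathrm dm_G(g).
\]
By injectivity and Fubini's theorem, this measure has the density
\[
\rho_k(y)=\frac{\mu_k(\{x:y\in D.x\})}{m_G(D)}.
\]
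If the set in the numerator contains a point $x_0\in\operatorname{supp}\mu_k$, then it is contained in $D^{-1}D.x_0\subset D_k(\Omega).x_0$. So (\ref{volume}) and (\ref{bowen}) give $\|\rho_k\|_\infty\le e^{o(k)}$, and hence $H(\rho_k)=o(k)$.

\smallskip\noindent
\textbf{Step two}: Conclusion. For $g\in D$ and $0\le l<k$ we have $a^lg\in Wa^l$, whence
\[
|(a^l\mu_k)(F)-(a^l\rho_k)(F)|\le\epsilon .
\]
By Lemma \ref{key} below there is an $L$, independent of $k$, such that
\[
|\nu_k(F)|\le2\epsilon+\|f\|_\infty\sqrt{8LH(\rho_k)/k}=2\epsilon+o(1).
\]
Since $\epsilon$ was arbitrary, the theorem follows.
\end{proof}

\begin{corollary}\label{equi}
If $(\mu_k)$ has maximal dimension, then $\nu_k\to m_X$ in each of the following cases.
\begin{enumerate}
\item The Auslander subgroup acts uniquely ergodically on $X$, and every limit point of $(\nu_k)$ is a probability measure.
\item $X=SL_d(\Z)\backslash SL_d(\R)$, and $a\ne e$ is diagonal with positive entries.
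\end{enumerate}
\end{corollary}

\begin{proof}
Case (1) is immediate from Theorem \ref{invariance}. In case (2), let $a=\mathrm{diag}(a_1,\dots,a_d)$ and $i\ne j$. The elementary matrix $I+sE_{ij}$ lies in $G^+\cup G^-$ if $a_i\ne a_j$. Otherwise it is the commutator of $I+sE_{ir}$ and $I+E_{rj}$, where $a_r\ne a_i$. So the Auslander subgroup is $SL_d(\R)$, and Proposition \ref{mass} applies.
\end{proof}

By Remark \ref{compare}, case (1) contains \cite[Theorem 5.4]{Shi}.

\subsection{Proof of the telescoping lemma}

\begin{lemma}\label{key}
Let $u\in G^+\cup G^-$, $f\in\UC(X)$, $F=f\circ u-f$ and $\epsilon>0$. There is an integer $L\ge1$ such that for every density $\rho$ and every $k\ge1$,
\[
\frac1k\sum_{l=0}^{k-1}|(a^l\rho)(F)|\le\epsilon+\|f\|_\infty\sqrt{8LH(\rho)/k}.
\]
\end{lemma}

\begin{proof}
Replacing $(a,\rho)$ by $(a^{-1},a^{k-1}\rho)$ exchanges $G^+$ and $G^-$ and changes neither side of the inequality. So we may assume $u\in G^+$.

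Put $u_l=a^{-l}ua^l$. Then $u_l\to e$, and the convergence is exponentially fast because conjugation is linear in exponential coordinates. For a left invariant Riemannian metric, every finite product
\begin{equation}\label{product}
g=u_L^{\,i_1}u_{2L}^{\,i_2}\cdots u_{jL}^{\,i_j},\qquad i_1,\dots,i_j\in\{0,1\},
\end{equation}
lies within $\sum_{l\ge L}\mathrm{dist}(u_l,e)$ of $e$. Fix $L$ so large that $\|F\circ g-F\|_\infty\le\epsilon$ for all these $g$.

Define densities $p_l$ by downward induction:
\[
p_l=\rho\quad(l\ge k),\qquad p_l=\tfrac12(p_{l+L}+u_lp_{l+L})\quad(0\le l<k).
\]
Let $\delta_l=\|u_lp_{l+L}-p_{l+L}\|_1$. By Lemma \ref{pinsker} and $H\ge0$,
\begin{equation}\label{telescope}
\frac18\sum_{l=0}^{k-1}\delta_l^2\le\sum_{l=0}^{k-1}\big(H(p_{l+L})-H(p_l)\big)=LH(\rho)-\sum_{l=0}^{L-1}H(p_l)\le LH(\rho).
\end{equation}

Since $a^lu_{l+jL}=u_{jL}a^l$, the density $a^lp_{l+L}$ is a convex combination of densities $ga^l\rho$ with $g$ as in (\ref{product}). Therefore
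\[
|(a^l\rho)(F)-(a^lp_{l+L})(F)|\le\epsilon .
\]
Since $ua^l=a^lu_l$, we also have
\[
|(a^lp_{l+L})(F)|=|(u_lp_{l+L}-p_{l+L})(f\circ a^l)|\le\|f\|_\infty\,\delta_l .
\]
Thus $|(a^l\rho)(F)|\le\epsilon+\|f\|_\infty\delta_l$. Now average over $l$, and use the Cauchy--Schwarz inequality and (\ref{telescope}).
\end{proof}

\section{Applications}

Let $X=SL_d(\Z)\backslash SL_d(\R)$ again. Fix an integer $M\ge2$, and for $Y\in M_{m,n}$ put
\[
a=\begin{pmatrix}M^{-m}I_n&0\\0&M^nI_m\end{pmatrix},\qquad
\phi(Y)=\begin{pmatrix}I_n&0\\Y&I_m\end{pmatrix},\qquad
\tau(Y)=\Z^d\phi(Y).
\]
Then $a\phi(Y)a^{-1}=\phi(M^dY)$ and $e^h=M^{dmn}$. The averages mentioned in Theorems \ref{shi} and \ref{main} are
\begin{equation}\label{averages}
\frac1k\sum_{l=0}^{k-1}a^l(\tau_*\mu).
\end{equation}

\begin{lemma}\label{cover}
Fix a bounded open neighborhood $\Omega$ of $e$. For $Y_0\in J$ and $k\ge1$, the set $\{Y\in J:\tau(Y)\in D_k(\Omega).\tau(Y_0)\}$ can be covered by balls of radius $M^{-dk}$ whose number is bounded independently of $Y_0$ and $k$.
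\end{lemma}

\begin{proof}
For $Y$ in this set, $\gamma\phi(Y)=\phi(Y_0)g^{-1}$ with $\gamma\in\Gamma$ and $g\in D_k(\Omega)$. Here $\gamma$ lies in the finite set $\Gamma\cap\phi(J)\Omega^{-1}\phi(J)^{-1}$. If $(Y,g)$ and $(Y',g')$ have the same $\gamma$, then $\phi(Y'-Y)=g(g')^{-1}$. Conjugating by $a^k$ gives $\phi(M^{dk}(Y'-Y))\in\Omega\Omega^{-1}$, so $\|Y'-Y\|\ll_\Omega M^{-dk}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{cover} and (\ref{frost}), the measure $\tau_*\mu$ has maximal dimension. So the averages (\ref{averages}) converge to $m_X$ by Corollary \ref{equi}(2).

For the second assertion we use Dani's correspondence \cite{Da}. Fix $0<\sigma<1$. The lattices with no nonzero vector of sup norm at most $\sigma$ form an open neighborhood of $\Z^d$. Choose $f\in C_c(X)$ supported there, with $0\le f\le1$ and $m_X(f)>0$. A solution of (\ref{dt}) with $N=M^l$ gives the nonzero vector
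\[
(\mathbf p,\mathbf q)\phi(Y)a^{-l}=\big(N^m(\mathbf p+\mathbf qY),\,N^{-n}\mathbf q\big)
\]
of the lattice $a^l.\tau(Y)$, and this vector has sup norm at most $\sigma$. Hence $\DI_\sigma\cap J$ is contained in the union of the compact sets
\[
E_j=\{Y\in J:f(a^l.\tau(Y))=0\text{ for all }l\ge j\},\qquad j\ge1 .
\]
Every probability measure $\lambda$ on $E_j$ satisfies
\begin{equation}\label{avoid}
\frac1k\sum_{l=0}^{k-1}\big(a^l(\tau_*\lambda)\big)(f)\le\frac jk .
\end{equation}
Suppose $\mu(E_j)>0$. Then $\lambda=\mu|_{E_j}/\mu(E_j)$ satisfies (\ref{frost}), so by the first assertion the left side of (\ref{avoid}) tends to $m_X(f)>0$. This is impossible. Thus $\mu(\DI_\sigma)=0$, and we finish by letting $\sigma$ increase to $1$ along a sequence.
\end{proof}

Allowing the measure to vary with $k$ gives the theorem of Kleinbock and Mirzadeh quoted in the introduction. We use Frostman's lemma \cite[Theorem 8.8]{Ma}: a compact subset of Euclidean space with Hausdorff dimension greater than $\kappa>0$ carries a probability measure $\lambda$ with $\lambda(B_r(Y))\ll r^\kappa$ for all $Y$ and $r$.

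\begin{corollary}[\cite{KMi}]\label{drop}
For $0<\sigma<1$, the Hausdorff dimension of $\DI_\sigma$ is less than $mn$.
\end{corollary}

\begin{proof}
Since $\DI_\sigma$ is invariant under integer translations, it suffices to show $\sup_j\dim E_j<mn$. If this fails, then for each $i\ge2$ there are $j_i\ge1$, $C_i\ge1$ and a probability measure $\lambda_i$ on $E_{j_i}$ with $\lambda_i(B_r(Y))\le C_ir^{mn-1/i}$. Choose increasing integers $k_i\ge i(j_i+\log C_i)$. By Lemma \ref{cover}, the sequence $\mu_{k_i}=\tau_*\lambda_i$ has maximal dimension, so $\nu_{k_i}(f)\to m_X(f)>0$ by Corollary \ref{equi}(2). But (\ref{avoid}) gives $\nu_{k_i}(f)\le1/i$.
\end{proof}

\end{document}
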